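\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\as}{{\rm as}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf On the slicing inequality for the average section functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $\as(K)$ be the mean volume of the central hyperplane sections of a centered convex body $K$
in $\R^n$. A theorem of Brazitikos, Dann, Giannopoulos and Koldobsky states that
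\begin{equation*}
\as(K)\ls (cL_K)^k\,|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\as(K\cap E),\qquad 1\ls k\ls n-1,
\end{equation*}
where $L_K$ is the isotropic constant of $K$. We give a short proof, which uses only Brunn's concavity principle,
Jensen's inequality and polar coordinates. It shows that one can take $c=23$, and that the maximum can be replaced
by the value at a single subspace, the span of the $n-k$ longest principal axes of $K$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a convex body $K$ in $\R^n$, $n\gr 2$, which is centered, that is, whose barycenter is the origin.
Its average section functional is
\begin{equation}\label{eq:as}
\as(K)=\int_{S^{n-1}}|K\cap\xi^\perp|\,d\sigma(\xi),
\end{equation}
where $\sigma$ is the uniform probability measure on the sphere. For a subspace $E$, the quantity $\as(K\cap E)$
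is defined by the same formula inside $E$.

Koldobsky \cite{K13} showed that every intersection body satisfies
$\as(K)\ls C|K|^{1/n}\max_\xi\as(K\cap\xi^\perp)$, with $C$ an absolute constant. This led Brazitikos, Dann,
Giannopoulos and Koldobsky \cite{BDGK} to the following question.

\begin{question}\label{question}
Does the inequality
\begin{equation}\label{eq:question}
\as(K)\ls C^k\,|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\as(K\cap E)
\end{equation}
hold, with one constant $C$, for all $1\ls k<n$ and all centered convex bodies $K$ in $\R^n$?
\end{question}

Their main result \cite[Theorem~1.6]{BDGK} is that \eqref{eq:question} holds with $cL_K$ in place of $C$, where
$L_K$ is the isotropic constant of $K$ and $c$ is absolute. (Our references follow the numbering of the arXiv version.)
In Section~\ref{sec:iso} we give an elementary proof of this result, in the following more precise form.

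\begin{theorem}\label{th:main}
Let $K$ be a centered convex body in $\R^n$ and let $1\ls k\ls n-1$. Let $E\in\Gr_{n-k}$ be spanned by orthonormal
eigenvectors of the covariance matrix of $K$ that correspond to its $n-k$ largest eigenvalues. Then
\begin{equation}\label{eq:main}
\as(K)\ls e(k+1)\big(\sqrt{2\pi e}\,L_K\big)^k\,|K|^{\frac kn}\,\as(K\cap E).
\end{equation}
In particular, \eqref{eq:question} holds with $23L_K$ in place of $C$.
\end{theorem}

The last assertion follows from $e(k+1)\ls (2e)^k$ and $2e\sqrt{2\pi e}<23$. Klartag and Lehec \cite{KL}, using
a bound of Guan, have proved that $L_K$ is bounded by an absolute constant, so the theorem now answers
Question~\ref{question} affirmatively. For instance, the bound $L_K<\sqrt2/e$ of Kipp and E.~Milman \cite{KM} gives
$C=12$. No upper bound for $L_K$ is used below.

\smallskip

The argument of \cite{BDGK} has three ingredients. The first is the restricted dual Loomis--Whitney inequality of
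\cite{BGL}, whose proof relies on the theory of $L_p$-centroid bodies. The second is a comparison of spherical means
of the norm induced by the intersection body of $K$. The third is a lower bound for dual affine quermassintegrals
\cite{DP}, which combines Grinberg's affine invariance theorem \cite{Gr} with estimates for sections of isotropic bodies.
Inequalities of the first kind were later sharpened and reproved, through functional Rogers--Shephard inequalities
in \cite{AAGJV} and through the reverse Brascamp--Lieb inequality in \cite{ABBC}; for centered bodies they are
combined with Fradelizi's theorem \cite{Fr} on maximal sections. We do not know of a later proof of the theorem itself.

Our proof needs none of these results. It has two steps. Lemma~\ref{lem:average} shows that, up to a factor $k+1$,
the average in \eqref{eq:as} is controlled by the average over the directions $\xi\in E$; the reason is simply that
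$\|P_Ex\|_2\ls\|x\|_2$. This lemma also repairs a step of \cite{BDGK}, see Remark~\ref{rem:gap}.
Lemma~\ref{lem:jensen} compares $|K\cap\xi^\perp|$ with $|K\cap E\cap\xi^\perp|$ for each such $\xi$, by three
applications of Jensen's inequality.

Each of these three applications is known. The first, at the barycenter of a log-concave density, is used in the
same way by V.~Milman and Pajor \cite{MP}. The second is Gibbs' inequality, which here expresses both the subadditivity
of entropy and the extremality of the Gaussian. The third is the entropy bound of Bobkov and Madiman
\cite[Proposition~I.2]{BM}, which we reprove by the usual dilation argument. The link between volumes of sections
and second moments goes back to Hensley \cite{He}, and the plan of averaging a pointwise inequality over $\xi\in E$
is that of \cite{BDGK}. Our contribution is to combine these facts into a direct proof.

\smallskip

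The article \cite{BDGK} contains a second, independent estimate, in terms of the outer volume ratio distance to
the class of generalized $k$-intersection bodies. In Section~\ref{sec:ovr} we point out that its proof can also be
shortened.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and background}\label{sec:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The symbol $|\cdot|$ stands for volume in the relevant dimension, $\|\cdot\|_2$ for the Euclidean norm, and $\omega_n$
for the volume of the Euclidean unit ball $B_2^n$. The set of $m$-dimensional subspaces of $\R^n$ is $\Gr_m$.
For $E\in\Gr_m$, we let $P_E$ be the orthogonal projection onto $E$ and $\sigma_E$ the uniform probability measure on
$S_E=S^{n-1}\cap E$. The radial function of $K$ is $\rho_K$. A point has $0$-dimensional volume $\omega_0=1$, so that
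$\as(K\cap E)=1$ when $\dim E=1$, in agreement with \cite[(3.8)]{BDGK}.

\medskip

\noindent{\bf 2.1. Principal axes}. The covariance matrix of a centered convex body $K$ is
$\frac1{|K|}\int_Kx\otimes x\,dx$. We denote its eigenvalues by $\lambda_1^2\ls\dots\ls\lambda_n^2$, with $\lambda_i>0$,
and corresponding orthonormal eigenvectors by $v_1,\dots,v_n$. The subspace in Theorem~\ref{th:main} is
$E={\rm span}\{v_{k+1},\dots,v_n\}$. The isotropic constant is given by
\begin{equation}\label{eq:LK}
L_K^n=\lambda_1\cdots\lambda_n/|K|.
\end{equation}
This agrees with the definition through the isotropic position, because the right hand side is invariant under
$GL(n)$, and an isotropic body has $|K|=1$ and $\lambda_1=\dots=\lambda_n=L_K$.

\medskip

\noindent{\bf 2.2. Brunn's principle}. The only fact on convex bodies that we quote is the following
(see \cite[Chapter~1]{AGA}). If $K$ is a convex body and $H$ is a subspace, then $x\mapsto|K\cap(x+H)|$ is log-concave
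on $H^\perp$. When $|K|=1$, this function is the density of $P_{H^\perp}X$, where $X$ is uniformly distributed in $K$.
It is bounded and compactly supported, and if $K$ is centered it is positive near the origin.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The estimate with the isotropic constant}\label{sec:iso}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first restrict the average in \eqref{eq:as} to a subspace.

\begin{lemma}\label{lem:average}
Let $K$ be a convex body in $\R^n$ and let $E\in\Gr_m$, where $m\gr2$. Then
\begin{equation}\label{eq:average}
\as(K)\ls\frac{n-1}{m-1}\int_{S_E}|K\cap\xi^\perp|\,d\sigma_E(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Put $a_m=|S^{m-2}|/|S^{m-1}|$. If $\xi$ is uniform in $S_E$ and $\theta$ is uniform in $S_E\cap\xi^\perp$, then $\theta$
is uniform in $S_E$. Hence polar coordinates give, for every compact set $A\subset E$,
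\begin{equation}\label{eq:polar}
\int_{S_E}|A\cap\xi^\perp|\,d\sigma_E(\xi)
=|S^{m-2}|\int_{S_E}\int_0^\infty{\bf 1}_A(r\theta)\,r^{m-2}\,dr\,d\sigma_E(\theta)
=a_m\int_A\frac{dz}{\|z\|_2}.
\end{equation}
Apply this to $A=(K-y)\cap E$ and integrate over $y\in E^\perp$. Since $E^\perp\subset\xi^\perp$ for $\xi\in S_E$,
Fubini's theorem yields
\begin{equation*}
\int_{S_E}|K\cap\xi^\perp|\,d\sigma_E(\xi)=a_m\int_K\frac{dx}{\|P_Ex\|_2}
\gr a_m\int_K\frac{dx}{\|x\|_2}=\frac{a_m}{a_n}\,\as(K),
\end{equation*}
where the last equality is \eqref{eq:polar} for the space $\R^n$. Finally, $1/a_j=\int_0^\pi\sin^{j-2}t\,dt$, so
$a_{j+1}\ls a_{j+2}=\frac{j}{j-1}a_j$ for $j\gr2$. Multiplying over $m\ls j\ls n-1$ we get $a_n/a_m\ls\frac{n-1}{m-1}$.
\end{proof}

Next we compare the two sections that correspond to a single direction.

\begin{lemma}\label{lem:jensen}
Let $K$ be a centered convex body of volume $1$ in $\R^n$, let $1\ls k\ls n-2$ and let
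$E={\rm span}\{v_{k+1},\dots,v_n\}$. Then, for every $\xi\in S_E$,
\begin{equation}\label{eq:pointwise}
|K\cap\xi^\perp|\ls e\,\big(\sqrt{2\pi e}\,L_K\big)^k\,|K\cap E\cap\xi^\perp|.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be uniformly distributed in $K$, and set $Y=(\langle X,v_i\rangle)_{i\ls k}$ and $T=\langle X,\xi\rangle$.
The vectors $v_1,\dots,v_k,\xi$ are orthonormal. By Brunn's principle, $(Y,T)$ and $T$ have log-concave densities
$f$ and $g$ with
\begin{equation*}
f(0,0)=|K\cap E\cap\xi^\perp|\qquad\hbox{and}\qquad g(0)=|K\cap\xi^\perp|.
\end{equation*}
These densities are bounded and compactly supported, so all the expectations below are finite. Let $\gamma$ be the
Gaussian density $\gamma(y)=\prod_{i\ls k}(2\pi\lambda_i^2)^{-1/2}\exp(-y_i^2/(2\lambda_i^2))$ on $\R^k$.
We have $\Ex\,Y_i^2=\lambda_i^2$, and $\lambda_1\cdots\lambda_k\ls(\lambda_1\cdots\lambda_n)^{k/n}=L_K^k$ by
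\eqref{eq:LK}. Thus
\begin{equation}\label{eq:gauss}
\Ex\log\gamma(Y)=-\sum_{i\ls k}\log\big(\sqrt{2\pi e}\,\lambda_i\big)\gr-k\log\big(\sqrt{2\pi e}\,L_K\big).
\end{equation}
We now use Jensen's inequality three times. First, $\log f$ is concave and $(Y,T)$ has mean zero, so
\begin{equation}\label{eq:J1}
\log f(0,0)\gr\Ex\log f(Y,T).
\end{equation}
Second, $\Ex\big[\gamma(Y)g(T)/f(Y,T)\big]\ls\iint\gamma(y)g(t)\,dy\,dt=1$, so
\begin{equation}\label{eq:J2}
\Ex\log f(Y,T)\gr\Ex\log\gamma(Y)+\Ex\log g(T).
\end{equation}
Third, $g(st)\gr g(t)^sg(0)^{1-s}$ for $0<s<1$. Integrating in $t$ we obtain
\begin{equation*}
\frac1s\gr\Ex\Big(\frac{g(0)}{g(T)}\Big)^{1-s}\gr\exp\Big((1-s)\,\Ex\log\frac{g(0)}{g(T)}\Big).
\end{equation*}
Taking logarithms, dividing by $1-s$ and letting $s\to1$, we get
\begin{equation}\label{eq:J3}
\Ex\log g(T)\gr\log g(0)-1.
\end{equation}
The sum of \eqref{eq:gauss}--\eqref{eq:J3} is $\log f(0,0)\gr\log g(0)-1-k\log(\sqrt{2\pi e}\,L_K)$, which is
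\eqref{eq:pointwise}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.} Both sides of \eqref{eq:main} are homogeneous of degree $n-1$, so we
may assume that $|K|=1$. If $k\ls n-2$, then $\frac{n-1}{n-k-1}\ls k+1$, and the two lemmas give
\begin{equation*}
\as(K)\ls(k+1)\int_{S_E}|K\cap\xi^\perp|\,d\sigma_E(\xi)\ls e(k+1)\big(\sqrt{2\pi e}\,L_K\big)^k\,\as(K\cap E).
\end{equation*}
In the degenerate case $k=n-1$ we have $\as(K\cap E)=1$, and it suffices to check that $\as(K)\ls n$ and
$\sqrt{2\pi e}\,L_K\gr1$. The ball $B_2^n$ contains a double cone of volume $2\omega_{n-1}/n$ and lies in a cube of
volume $2^n$. Hence, by \eqref{eq:polar} and H\"older's inequality,
\begin{equation*}
\as(K)=\omega_{n-1}\int_{S^{n-1}}\rho_K^{n-1}\,d\sigma\ls\frac{\omega_{n-1}}{\omega_n}\,\omega_n^{1/n}\ls n.
\end{equation*}
If $\gamma$ is the centered Gaussian density on $\R^n$ with the covariance of $K$, then
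$0\gr\log\int_K\gamma\gr\int_K\log\gamma=-n\log(\sqrt{2\pi e}\,L_K)$, which is the second claim. \qed

\medskip

The two remarks that follow are not needed for the theorem. They relate the lemmas to the intermediate steps of
\cite{BDGK}.

\begin{remark}\label{rem:gap}
In the arXiv version of \cite{BDGK} (we have not compared it with the journal version), an inequality of the form
\eqref{eq:average} is deduced from formula (4.5) there. That formula says that the product
$\int_{S^{n-1}}\|\theta\|_D^{-1}d\sigma\cdot\int_{S^{n-1}}\|\theta\|_D\,d\sigma$ is of order $1$ for every symmetric
convex body $D$. This fails for flat ellipsoids. If $\|x\|_D^2=x_1^2+\varepsilon^2(x_2^2+\dots+x_n^2)$, the first
factor tends to $\int|\theta_1|^{-1}d\sigma=\infty$ as $\varepsilon\to0$, while the second is at least
$\int|\theta_1|\,d\sigma$. Lemma~\ref{lem:average} provides the required inequality whenever $k\ls n-2$.
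\end{remark}

\begin{remark}\label{rem:LW}
Let $1\ls k\ls n-2$, let $E\in\Gr_{n-k}$ be arbitrary, and repeat the proof of Lemma~\ref{lem:jensen} with
$Y=P_{E^\perp}X$ and with the density of $Y$ in place of $\gamma$. In dimension $k$ the dilation argument has $s^{-k}$
in place of $s^{-1}$, so \eqref{eq:gauss} is replaced by $\Ex\log\gamma(Y)\gr\log|K\cap E|-k$. After rescaling, this gives
\begin{equation*}
|K\cap E|\,|K\cap\xi^\perp|\ls e^{k+1}\,|K|\,|K\cap E\cap\xi^\perp|,\qquad\xi\in S_E,
\end{equation*}
for every centered convex body $K$. This is the case of the inequality of \cite{BGL} that is quoted in
\cite[Lemma~4.1]{BDGK}, with an explicit constant. By Lemma~\ref{lem:average} it implies
$|K\cap E|\,\as(K)\ls(k+1)e^{k+1}|K|\,\as(K\cap E)$, which is \cite[Theorem~4.2]{BDGK} for $k\ls n-2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The estimate with the outer volume ratio distance}\label{sec:ovr}
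%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is independent of the previous one and contains no new idea. The argument is the one of \cite{K15} and
\cite{BDGK}; we only observe that the perturbation of $K$ and the passage to the limit in \cite{BDGK} can be omitted.

Write $d\theta$ for surface measure on a sphere. An origin-symmetric star body $D$ belongs to the class
${\cal BP}_k^n$ of generalized $k$-intersection bodies if there is a finite measure $\mu_D\gr0$ on $\Gr_{n-k}$ with
\begin{equation}\label{eq:BP}
\int_{S^{n-1}}\rho_D^k\,\varphi\,d\theta=\int_{\Gr_{n-k}}\Big(\int_{S_E}\varphi\,d\theta\Big)d\mu_D(E)
\qquad\hbox{for all }\varphi\in C(S^{n-1}).
\end{equation}
The distance $d_{\rm ovr}(K,{\cal BP}_k^n)$ is the infimum of $(|D|/|K|)^{1/n}$ over all $D\in{\cal BP}_k^n$ that
contain $K$.

\begin{proposition}[{\cite[Theorem~1.2]{BDGK}}]\label{prop:ovr}
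Let $K$ be an origin-symmetric star body in $\R^n$, let $1\ls k\ls n-1$, and let $f\gr0$ be an even continuous function
on $\R^n$. Set $\varphi(\theta)=\rho_K^{n-k-1}(\theta)f(\rho_K(\theta)\theta)$. Then
\begin{equation*}
\int_{S^{n-1}}\rho_K^k\,\varphi\,d\theta\ls\frac{n\,\omega_n^{\frac{n-k}n}}{(n-k)\,\omega_{n-k}}\,
d_{\rm ovr}^k(K,{\cal BP}_k^n)\,|K|^{\frac kn}\max_{E\in\Gr_{n-k}}\int_{S_E}\varphi\,d\theta.
\end{equation*}
\end{proposition}

\begin{proof}
Let $K\subset D\in{\cal BP}_k^n$. Since $\rho_K\ls\rho_D$, \eqref{eq:BP} bounds the left hand side by
$\mu_D(\Gr_{n-k})\max_E\int_{S_E}\varphi\,d\theta$. By \eqref{eq:BP} for the constant function and H\"older's inequality,
$(n-k)\omega_{n-k}\,\mu_D(\Gr_{n-k})=\int_{S^{n-1}}\rho_D^k\,d\theta\ls n\,\omega_n^{(n-k)/n}|D|^{k/n}$.
Now take the infimum over $D$.
\end{proof}

\bigskip

\end{document}
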